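\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\PP}{\mathbb P}\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathscr D}\newcommand{\Rec}{\mathscr R}\newcommand{\T}{\mathcal T_\star}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\PU}{PU}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\pos}{pos}\DeclareMathOperator{\Ad}{Ad}
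\DeclareMathOperator{\diam}{diam}
\title[An exact criterion for largest domains]{Levi Holonomy and an Exact Criterion for Largest Domains of Discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cano, L\'opez-Flores, Seade and Shaw showed that a discrete group with minimal limit set has a largest domain of proper discontinuity on a flag manifold if its canonical thickening is fat and some limit flag is a recurrence seed. We give a necessary and sufficient criterion for transverse groups with bounded Levi part, regular ones included, and for Zariski dense transverse groups whose limit set has full fibres. Fatness and a seed are both necessary unless the limit set is a sphere, and a sphere replaces them exactly when it has a prescribed dimension. Without transversality, fatness is not necessary: every noncompact simple group has a regular, Zariski dense discrete subgroup with a nonempty largest domain on all of its flag manifolds. This answers a question of the same authors. We also list all compact twists of Kleinian groups, lattices included, that have a largest domain on a Grassmannian or a Lagrangian Grassmannian.
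\end{abstract}
\maketitle

\section*{Introduction}

Can the existence of a largest domain of proper discontinuity be read off at a single limit flag? Cano, L\'opez-Flores, Seade and Shaw~\cite{CLSS} found a sufficient condition of this kind, in terms of sequences whose attracting and repelling flags coalesce. This article determines how far their condition is from being necessary.

The shape of the limit set has to enter. Let a torsion-free Kleinian group act on $\C^2\otimes\C^3$ through the first factor. The following table shows whether it has a largest domain on $\Gr(k,\C^6)$.
\begin{center}\small
\begin{tabular}{@{}lccccc@{}}
\toprule
$k$ & $1$ & $2$ & $3$ & $4$ & $5$\\\midrule
Schottky group & yes & no & no & no & yes\\
lattice & yes & no & yes & no & yes\\\bottomrule
\end{tabular}
\end{center}
Coalescing sequences behave identically for the two groups. In the middle degree, the planes of the wall that they fail to bring back come in complex affine lines. The limit set, with one point removed, embeds in each of these lines, and its image is the recurrent part of the line. A two-sphere fills the line and a Cantor set does not. For the groups considered below, this filling is the only alternative to the condition of~\cite{CLSS}.

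\medskip
Let $G$ be a connected real semisimple group with trivial centre, $X=G/Q$ a flag manifold, and $\Theta$ a nonempty self-opposed set of simple roots. The positions of points of $X$ relative to flags of $G/P_\Theta$ form a poset $\mathcal C_\Theta$ with the order-reversing involution $\tau\mapsto w_0\tau$. The \emph{canonical thickening} $\T=\{\tau:\tau\le w_0\tau\}$ is \emph{fat} if every position is comparable with its opposite. Let $\Gamma<G$ be discrete and $\Theta$-convergent, with limit set $\Lambda\subset G/P_\Theta$. A flag $\xi\in\Lambda$ is a \emph{recurrence seed} if each point whose position relative to $\xi$ lies in $\T$ is dynamically related to itself along a sequence coalescing at $\xi$. By \cite[Theorem~1]{CLSS}, a largest domain exists when $\Lambda$ is minimal, $\T$ is fat and a seed exists.

Call a position $\tau$ \emph{defective} if it is incomparable with $w_0\tau$, or if it lies in $\T$ and the seed condition fails at some point of position $\tau$. Let $d(\tau)$ be the real dimension of the orbits of the unipotent radical $N_\Theta$ in the Bruhat stratum of $\tau$. The group $\Gamma$ is \emph{$\Theta$-transverse} if moreover distinct limit flags are transverse, as they are for $\Theta$-Anosov and relatively Anosov groups.

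\begin{thmx}\label{thmA}
Let $\Gamma<G$ be non-elementary and $\Theta$-transverse. Assume that either
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item the simple roots outside $\Theta$ are bounded on the Cartan projection of $\Gamma$; or
\item $\Gamma$ is Zariski dense and its limit set in $G/B$ is the full preimage of $\Lambda$.
\end{enumerate}
Then $\Gamma$ has a largest domain of proper discontinuity on $X$ if and only if, for every defective position $\tau$, the set $\Lambda$ is homeomorphic to a sphere of dimension
\[
\min\{d(\tau),d(w_0\tau)\}.
\]
In particular, if $\Lambda$ is not a sphere, a largest domain exists if and only if $\T$ is fat and $\Lambda$ contains a recurrence seed.
\end{thmx}

Hypothesis (a) is empty for regular groups, where $\Theta$ is the set of all simple roots. It also holds for every compact twist of a Kleinian group. We prove the theorem under one weaker hypothesis, \emph{saturation}, which cannot be omitted (Theorem~\ref{thm:criterion} and Example~\ref{ex:unsat}). At incomparable positions the sphere condition is necessary for every non-elementary transverse group.

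In \cite[Remark~7.12]{CLSS} it is asked whether fatness must hold when $G$ is simple and a regular, Zariski dense subgroup has a nonempty largest domain. The answer is no, on every flag manifold where fatness fails.

\begin{thmx}\label{thmB}
Let $G$ be simple and noncompact.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item There is a discrete, regular, Zariski dense subgroup of $G$ that has a nonempty largest domain on every flag manifold $G/Q$ with $Q\ne G$.
\item If $G$ is complex or $G=\PSL(n,\R)$, a non-elementary regular transverse subgroup has a largest domain on $G/Q$ if and only if $\T$ is fat.
\end{enumerate}
\end{thmx}

For instance, the full flag manifold of $\R^4$ carries a nonempty largest domain for the group in (a), and a largest domain for no non-elementary Borel--Anosov group.

We then return to twists. Let $\Gamma_0<\mathrm{SL}_2(\C)$ be discrete and non-elementary, with $-I\notin\Gamma_0$ and limit set $\Lambda_0\subseteq\PP^1$. For a unitary representation $\vartheta$ of $\Gamma_0$, let $H$ be the closure of its image, $PH$ the projective image of $H$, and $\Gamma_\vartheta=\{[\gamma\otimes\vartheta(\gamma)]\}$. When $\Lambda_0\ne\PP^1$, Theorems~2 and~8.21 of \cite{CLSS} reduce the existence of a largest domain to incidence conditions on $H$. The groups satisfying them are asked for in \cite[\S8.5]{CLSS}. We find these groups and remove the restriction on $\Lambda_0$.

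\begin{thmx}\label{thmC}
\textup{(a)} Let $\vartheta:\Gamma_0\to U(r)$ with $r\ge2$, let $1\le k\le2r-1$, and put $\ell=\min(k,2r-k)$. Then $\Gamma_\vartheta$ has a largest domain on $\Gr(k,\C^{2r})$ exactly in the following cases:
\begin{itemize}[nosep]
\item $\ell=1$, or $PH=\PU(r)$;
\item $\ell\le3$, $r$ is even, and $PH$ contains a conjugate of $\mathrm{PSp}(r/2)$;
\item $\ell=r=3$ and $PH$ contains a conjugate of $\SO(3)$;
\item $\ell=r\le3$ and $\Lambda_0=\PP^1$.
\end{itemize}
\textup{(b)} Let $\vartheta:\Gamma_0\to O(n)$ with $n\ge2$. Then $\Gamma_\vartheta$ has a largest domain on the Lagrangian Grassmannian of $\C^2\otimes\C^n$ exactly in the following cases:
\begin{itemize}[nosep]
\item $H\supseteq\SO(n)$;
\item $n=2$ and $H$ contains the rotation by $\pi/2$;
\item $n=4$ and $H$ contains one of the two normal subgroups $\mathrm{SU}(2)$ of $\SO(4)$;
\item $n\le3$ and $\Lambda_0=\PP^1$.
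\end{itemize}
\end{thmx}

The dynamical relation is due to Frances~\cite{Frances}, and the theory of thickenings to Kapovich--Leeb--Porti~\cite{KLP}. Stecker~\cite{Stecker} showed that the maximal domains of a Borel--Anosov group come from minimal fat ideals. That does not decide whether one of them is largest, since different ideals may give nested domains. Our starting point is the destination formula of~\cite{CLSS}, developed at length in~\cite{CLSSbook}. The points we call feet generalise the non-recurrent planes used there for twists. Our holonomy is an analogue of Brin's transitivity group~\cite{Brin}, and invariance of domain was applied to Anosov limit sets by Canary--Tsouvalas~\cite{CT}. The construction for Theorem~\ref{thmB}(a) follows the inductive scheme of Dey--Hurtado~\cite{DH}, to which we add control of regularity and of a partial limit set.

Section~\ref{sec:holonomy} transfers the destination relation to a compact space of unipotent orbits and compares it with holonomy. Section~\ref{sec:criterion} proves Theorems~\ref{thmA} and~\ref{thmB}(b). Section~\ref{sec:construction} builds the groups of Theorem~\ref{thmB}(a). Section~\ref{sec:twists} proves Theorem~\ref{thmC} and records what remains open.

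\section{Leaves and Levi holonomy}\label{sec:holonomy}

\subsection{The setting}
We use the notation of \cite{CLSS}. Thus $G=K\exp(\mathfrak a^+)K$, $A=\exp\mathfrak a$, the simple restricted roots form the set $\Delta$, the Weyl group is $W$, and $B$ is the minimal parabolic. The opposite parabolics of type $\Theta$ are $P_\Theta=L_\Theta N_\Theta$ and $P^-_\Theta=L_\Theta N^-_\Theta$, and $A_\Theta$ is the split centre of $L_\Theta$. A \emph{flag} is a point of $G/P_\Theta$ and a \emph{full flag} is a point of $G/B$. The flags $o^+$ and $o^-$ have stabilisers $P_\Theta$ and $P^-_\Theta$. We write $\pos(\xi,x)\in\mathcal C_\Theta$ for the position of $x\in X$ relative to $\xi$.

Let $\Gamma<G$ be infinite and discrete. A \emph{datum} $\eta$ is a sequence of distinct elements $\gamma_m=k_m\exp(\mu_m)k'_m$ of $\Gamma$ such that $k_m\to k$, $k'_m\to k'$, and each $\alpha(\mu_m)$, $\alpha\in\Delta$, converges in $[0,\infty]$. Its \emph{type} $\Theta'$ is the set of roots with infinite limit. Then $\exp\mu_m=z_mb_m$ with $z_m\in A_{\Theta'}$ and $b_m\to b\in A$. Put
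\[
\D_\eta=\{(x,y):\ \gamma_mx_m\to y\text{ for some }x_m\to x\}.
\]
The destination formula \cite[Theorem~1.5]{CLSS} says that $\D_\eta$ is closed, that inverting the sequence transposes it, and that its fibres are
\begin{equation}\label{eq:dest}
\D_\eta(x)=k\,\overline{N_{\Theta'}\,b\,\rho(k'x)}.
\end{equation}
Here $\rho(y)$ is the unique $A_{\Theta'}$-fixed point of $N^-_{\Theta'}y$. Let $\D_\Gamma$ be the union of the $\D_\eta$. The \emph{recurrent set} $\Rec=\{x:(x,x)\in\D_\Gamma\}$ is closed. A largest domain exists if and only if every pair of $\D_\Gamma$ has a member in $\Rec$, and it is then $X\setminus\Rec$, possibly empty \cite[Theorem~3.3 and Proposition~3.6]{CLSS}.

From now on $\Gamma$ is \emph{$\Theta$-convergent}: every datum has type containing $\Theta$. It is \emph{regular} if it is $\Delta$-convergent. A datum has an attracting flag $\xi^+=ko^+$ and a repelling flag $\xi^-=k'^{-1}o^-$, and $\gamma_m\to\xi^+$ locally uniformly on the flags transverse to $\xi^-$. These flags form the compact limit set $\Lambda$. By \cite[Proposition~6.2]{KLP},
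\begin{equation}\label{eq:pos}
(x,y)\in\D_\eta\quad\Longrightarrow\quad\pos(\xi^+,y)\le w_0\pos(\xi^-,x).
\end{equation}
For $\Theta=\Delta$ the converse holds too \cite{Stecker}, \cite[Theorem~7.5]{CLSS}. Let $\T(\Lambda)$ be the set of points whose position relative to some limit flag lies in $\T$. If $\T$ is fat, \eqref{eq:pos} shows that every pair of $\D_\Gamma$ has a member in $\T(\Lambda)$. In that case
\begin{equation}\label{eq:wall}
\T(\Lambda)\subseteq\Rec\quad\Longrightarrow\quad X\setminus\T(\Lambda)\text{ is the largest domain.}
\end{equation}

The pairs $(\xi^+,\xi^-)$ of data form a closed $\Gamma\times\Gamma$-invariant set. They therefore fill $\Lambda\times\Lambda$ when $\Lambda$ is minimal; compare \cite[Lemma~7.4]{CLSS}. A transverse group is \emph{non-elementary} if $\Lambda$ has at least three points. It then acts on $\Lambda$ as a non-elementary convergence group, so $\Lambda$ is perfect and minimal~\cite{KLP2}.

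\subsection{Leaves and perspectivities}
Let $N_\xi$ be the unipotent radical of the stabiliser of a flag $\xi$. A \emph{leaf at $\xi$} is an $N_\xi$-orbit in $X$; the flag $\xi$ is regarded as part of the leaf. We write $[x]_\xi=N_\xi x$. All points of a leaf $p$ have the same position $\pos p$.

By the cell lemma \cite[Lemma~1.4]{CLSS}, a leaf at $o^+$ of position $\tau$ is diffeomorphic to $\R^{d(\tau)}$ and contains exactly one fixed point of $A_\Theta$. These fixed points form a compact $L_\Theta$-orbit $Y_\tau$. So the leaves of position $\tau$, at all flags, form a compact homogeneous $G$-space. We give the set of all leaves the topology of the disjoint union of these spaces. Thus $p_n\to p$ means that $p_n=g_np$ for large $n$, with $g_n\to1$.

For leaves at the same flag, write $p\preceq q$ if $p\subseteq\overline q$. Two facts will be used constantly.
\begin{enumerate}[label=(L\arabic*),nosep]
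\item If $p\preceq q$ then $\pos p\le\pos q$, with equality only for $p=q$. Indeed, the orbits in the boundary of $q$ have smaller dimension than $q$.
\item Let $p_n\to p$, with $p$ at $\xi$. Every point of $p$ is a limit of points of $p_n$, and every limit $x$ of points of $p_n$ satisfies $[x]_\xi\preceq p$.
\end{enumerate}

Let $p$ be a leaf at $\xi$ and let $\zeta$ be transverse to $\xi$. The \emph{foot} $p(\zeta)$ is the unique point of $p$ fixed by the split centre of the stabiliser of $(\xi,\zeta)$. Since $p(n\zeta)=n\,p(\zeta)$ for $n\in N_\xi$, the map $\zeta\mapsto p(\zeta)$ is a submersion onto $p$. The \emph{perspectivity}
\[
\pi_{\zeta\xi}\,p=[p(\zeta)]_\zeta
\]
is a homeomorphism from the leaves at $\xi$ to the leaves at $\zeta$, with inverse $\pi_{\xi\zeta}$. It is $G$-equivariant, depends continuously on $(\xi,\zeta)$, and sends position $\tau$ to $w_0\tau$. In particular $Y_\tau\cong Y_{w_0\tau}$. The stratum of $\tau$ has dimension $d(\tau)+\dim Y_\tau$, so $d(\tau)\le d(w_0\tau)$ for $\tau\in\T$.

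\begin{lemma}\label{lem:foot}
Let $p$ be a leaf at $\xi$, let $x\in p$, and let $\zeta$ be transverse to $\xi$. Then $\pi_{\zeta\xi}p\preceq[x]_\zeta$, with equality if and only if $x=p(\zeta)$.
\end{lemma}
\begin{proof}
We may take $(\xi,\zeta)=(o^+,o^-)$. Put $y=p(\zeta)$ and choose a one-parameter subgroup $a_t$ of $A_\Theta$ contracting $N_\Theta$. Then $a_tx\to y$. Each $a_t$ preserves $[x]_\zeta$, because it normalises $N^-_\Theta$ and fixes a point of this orbit. Hence $y$, and so $[y]_\zeta$, lies in the closure of $[x]_\zeta$.

In case of equality, $x\in N_\Theta y\cap N^-_\Theta y$. In the exponential chart at $y$ given by \cite[Lemma~1.4(iv)]{CLSS}, the flow $a_t$ is linear and these two orbits are its stable and unstable subspaces. They meet only at $y$.
\end{proof}

\subsection{The relation between leaves}
Let $\mathcal Y$ be the compact space of leaves at flags of $\Lambda$. By \eqref{eq:dest}, each $\D_\eta$ is invariant under $N_{\xi^-}\times N_{\xi^+}$. For a leaf $p$ at $\xi$ and a leaf $q$ at $\zeta$, write
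\[
p\sim q\quad\text{if}\quad p\times q\subseteq\D_\eta\ \text{ for some datum with }(\xi^-,\xi^+)=(\xi,\zeta).
\]
Then $(x,y)\in\D_\Gamma$ if and only if $[x]_\xi\sim[y]_\zeta$ for some $\xi,\zeta\in\Lambda$. A flag $\xi$ is a recurrence seed exactly when $p\sim p$ for all leaves at $\xi$ with position in $\T$. A position $\tau\in\T$ is defective exactly when $p\not\sim p$ for some $p\in\mathcal Y$ of position $\tau$.

\begin{lemma}\label{lem:rel}
The relation $\sim$ is closed and symmetric. It is \emph{hereditary}: $p'\preceq p\sim q$ implies $p'\sim q$. If $p\sim q$ then $\pos q\le w_0\pos p$. For every $\tau$ there are leaves $p\sim q$ of positions $\tau$ and $w_0\tau$.
\end{lemma}
\begin{proof}
Symmetry, heredity and the inequality follow from transposition, closedness of $\D_\eta$, and \eqref{eq:pos}. Let $p_n\sim q_n$ tend to $p,q$. By (L2), choose $x_n\in p_n$ and $y_n\in q_n$ tending to $x\in p$ and $y\in q$. From the $n$th datum choose an element not chosen before, whose Cartan flags are within $1/n$ of those of the datum, and which sends a point within $1/n$ of $x_n$ to a point within $1/n$ of $y_n$. A datum extracted from these elements relates $x$ to $y$ and shows $p\sim q$.

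Finally, let $y$ be an $A$-fixed point with $\pos(o^+,y)=w_0\tau$, so that $\pos(o^-,y)=\tau$. For any datum, \eqref{eq:dest} gives $(k'^{-1}y,ky)\in\D_\eta$.
\end{proof}

For a non-elementary transverse group, a \emph{holonomy} is a composite of elements of $\Gamma$ and of perspectivities between distinct limit flags. It maps the leaves at one limit flag onto the leaves at another. It is \emph{even} or \emph{odd} according to the number of perspectivities. Odd holonomies account for the whole relation, in the following sense.

\begin{lemma}\label{lem:approx}
Let $\Gamma$ be non-elementary and transverse, and let $p\sim q$. There are leaves $p_m\to p$, at the same flag as $p$, and odd holonomies $e_m$ such that $e_mp_m$ converges to a leaf $q'\succeq q$.
\end{lemma}
\begin{proof}
Let $(\gamma_m)$ be a datum for $p\sim q$, with repelling flag $\xi$ and attracting flag $\zeta$. Fix $\omega\in\Lambda\setminus\{\xi\}$, put $x=p(\omega)$, and take $y\in q$. There are $h_m\to1$ in $G$ with $\gamma_mh_mx\to y$. The flags $\xi_m=k_m'^{-1}o^-$ tend to $\xi$, which is transverse to $\omega$. So for large $m$ we can write $h_m=u_mv_m$, where $u_m\in N_{\xi_m}$, $v_m$ fixes $\omega$, and both tend to $1$.

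Conjugation by $\exp\mu_m$ does not expand $N^-_\Theta$. Thus $\gamma_mu_m\gamma_m^{-1}\to1$, and $\gamma_mv_mx\to y$. Put
\[
p_m=\pi_{\xi\omega}\bigl(v_m[x]_\omega\bigr),\qquad e_m=\gamma_m\pi_{\omega\xi}.
\]
Then $p_m\to p$. The leaf $e_mp_m$ contains $\gamma_mv_mx$ and is based at $\gamma_m\omega\to\zeta$. Extract a limit $q'$ and apply (L2).
\end{proof}

\subsection{Saturation}
We now ask for the reverse inclusion.

\begin{definition}
A non-elementary transverse group is \emph{saturated} on $X$ if $p\sim ep$ for every $p\in\mathcal Y$ and every odd holonomy $e$ defined at $p$.
\end{definition}

\begin{lemma}\label{lem:even}
Let $\Gamma$ be saturated.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $p\sim q$, then $fp\sim q$ for every even holonomy $f$ defined at $p$.
\item If $p\sim p$ and $\pos p=w_0\pos p$, then $ep\sim ep$ for every odd holonomy $e$ defined at $p$.
\end{enumerate}
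\end{lemma}
\begin{proof}
(a) Take $p_m,e_m,q'$ from Lemma~\ref{lem:approx}. Since $e_mf^{-1}$ is odd, $fp_m\sim e_mp_m$. Closedness gives $fp\sim q'$, and heredity gives $fp\sim q$.

(b) Apply Lemma~\ref{lem:approx} with $q=p$. The leaf $q'$ has the same position as $p$, so $q'=p$ by (L1). Let $\xi$ and $\zeta_m\to\xi$ be the flags of $p$ and $e_mp_m$, and fix $\omega\in\Lambda\setminus\{\xi\}$. The leaves $\pi_{\omega\xi}p_m$ and $\pi_{\omega\zeta_m}e_mp_m$ differ by an odd holonomy, and both tend to $\pi_{\omega\xi}p$. So this leaf is related to itself. Every odd image of $p$ is an even image of it, and (a) applies in both variables.
\end{proof}

\begin{proposition}\label{prop:bounded}
A non-elementary transverse group satisfying hypothesis \textup{(a)} of Theorem~\ref{thmA} is saturated on every flag manifold.
\end{proposition}
\begin{proof}
All data have type exactly $\Theta$. Their triples $(k,k',b)$ form a bounded set, which is closed by a diagonal argument. Each triple defines a homeomorphism $e_\eta$ from the leaves at $\xi^-$ to the leaves at $\xi^+$ by
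\[
e_\eta\bigl(k'^{-1}N^-_\Theta y\bigr)=kN_\Theta by,\qquad y\in X^{A_\Theta}.
\]
By \eqref{eq:dest}, $\D_\eta(x)=\overline{e_\eta p}$ for $x\in p$. In particular $p\sim e_\eta p$. Let $\mathcal H$ be the set of the maps $e_\eta$. It is compact, since $e_\eta$ depends continuously on the triple. It is stable under composition on the left with $\Gamma$, since $e_\eta$ is determined by $\D_\eta$ and the two flags. We show that $\mathcal H$ contains every odd holonomy.

\emph{Step 1: composition.} Let $\eta=(\gamma_m)$, and let $q$ be a leaf at a flag $\omega$ transverse to $\xi^-$. For large $m$ write $k'_mq=u_mN_\Theta y_m$, with $u_m\to u$ in $N^-_\Theta$ and $y_m\to y$ in $X^{A_\Theta}$. Then $\pi_{\xi^-\omega}q=k'^{-1}N^-_\Theta y$. With $a_m=\exp\mu_m$,
\[
\gamma_mq=k_m(a_mu_ma_m^{-1})N_\Theta b_my_m\longrightarrow kN_\Theta by=e_\eta\pi_{\xi^-\omega}q .
\]
Now let $e\in\mathcal H$ have target flag $\omega\ne\xi^-$. The maps $\gamma_me$ lie in $\mathcal H$, so compactness gives
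\begin{equation}\label{eq:compose}
e_\eta\,\pi_{\xi^-\omega}\,e\in\mathcal H .
\end{equation}

\emph{Step 2: perspectivities.} Fix $\xi\ne\zeta$ in $\Lambda$, and consider the maps $\pi_{\xi\zeta}e$, where $e\in\mathcal H$ goes from $\xi$ to $\zeta$. There are such maps, because $\Lambda$ is minimal. By \eqref{eq:compose} they form a compact semigroup of homeomorphisms. Such a semigroup contains an idempotent, which must be the identity. Hence $\pi_{\zeta\xi}\in\mathcal H$.

By \eqref{eq:compose} and induction, $\mathcal H$ contains every product of an odd number of perspectivities. By equivariance, each odd holonomy is such a product followed by an element of $\Gamma$.
\end{proof}

For Zariski dense $\Gamma$, the attracting full flags of the data of type $\Delta$ form a nonempty minimal set $\Lambda_\Delta\subseteq G/B$ \cite[\S3.6]{Benoist}. We say that $\Gamma$ has \emph{full fibres} if $\Lambda_\Delta$ is the preimage of $\Lambda$. By minimality, it is enough that $\Lambda_\Delta$ contain one fibre of $G/B\to G/P_\Theta$.

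\begin{proposition}\label{prop:full}
Let $\Gamma$ be $\Theta$-convergent and Zariski dense, with full fibres. Then $p\sim q$ if and only if $\pos q\le w_0\pos p$. In particular every limit flag is a seed, and $\Gamma$ is saturated if it is transverse.
\end{proposition}
\begin{proof}
Let $p=[x]_\xi$ and $q=[y]_\zeta$ have positions $\tau$ and $\sigma\le w_0\tau$. Let $\dot\tau,\dot\sigma\in W$ be the shortest representatives of these double cosets. Then $w_0\dot\tau$ is the longest representative of $w_0\tau$, so $\dot\sigma\le w_0\dot\tau$. Choose full flags $\tilde\xi$ over $\xi$ and $\tilde\zeta$ over $\zeta$, relative to which $x$ and $y$ have positions $\dot\tau$ and $\dot\sigma$. Both lie in $\Lambda_\Delta$. By minimality they are the repelling and attracting full flags of a datum of type $\Delta$. The converse of \eqref{eq:pos} shows that this datum relates $x$ to $y$. Lemma~\ref{lem:rel} gives the other implication.
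\end{proof}

Full fibres occur for Anosov groups. In $\PSL(4,\R)$, with $\Theta=\{\alpha_1,\alpha_3\}$, one element suffices: take it proximal with proximal inverse, and acting on its middle plane as a multiple of an irrational rotation. Dey--Douba--Tsouvalas~\cite{DDT} prove that the fibres are full for convex projective and anti-de Sitter bendings of uniform hyperbolic lattices.

\section{The exact criterion}\label{sec:criterion}

\subsection{The recurrent points of a leaf}
Suppose $\Gamma$ is saturated. Call $p\in\mathcal Y$ \emph{exceptional} if $p\not\sim p$ and $ep\not\sim ep$ for every odd holonomy $e$. By Lemma~\ref{lem:even}(a), every holonomy image of an exceptional leaf is exceptional. The next lemma finds all the recurrent points of such a leaf.

\begin{lemma}\label{lem:embed}
Let $\Gamma$ be non-elementary and transverse, and let $p$ be a leaf of position $\tau$ at $\xi\in\Lambda$. Assume that either
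\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\tau$ is incomparable with $w_0\tau$; or
\item $\Gamma$ is saturated and $p$ is exceptional.
\end{enumerate}
Then the map $\varphi:\Lambda\setminus\{\xi\}\to p$, $\zeta\mapsto p(\zeta)$, is injective and proper. Its image contains $p\cap\Rec$, and equals it in case \textup{(ii)}. The map $\varphi$ is onto if and only if $\Lambda$ is a sphere of dimension $d(\tau)$, and $\Lambda$ is never a sphere of larger dimension.
\end{lemma}
\begin{proof}
In case (i), let $q\approx q'$ mean $\pos q'\le w_0\pos q$. In case (ii), let $\approx$ be $\sim$. In both cases $\approx$ is closed, symmetric, hereditary, and invariant under even holonomies in each variable. It contains $\sim$ and all pairs $(q,eq)$ with $e$ odd, and it satisfies the position inequality of Lemma~\ref{lem:rel}. Neither $p$ nor any odd image of $p$ is $\approx$-related to itself.

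\emph{Step 1: recurrent points are feet.} Let $x\in p\cap\Rec$, so that $[x]_\zeta\approx[x]_{\zeta'}$ for some $\zeta,\zeta'\in\Lambda$. These flags are not both equal to $\xi$. If both differ from $\xi$, Lemma~\ref{lem:foot} and heredity give $\pi_{\zeta\xi}p\approx\pi_{\zeta'\xi}p$. Even invariance then relates $\pi_{\zeta\xi}p$ to itself, which is excluded. So we may assume $\zeta'=\xi\ne\zeta$. The position inequality gives $\pos[x]_\zeta\le w_0\tau$, while $\pi_{\zeta\xi}p\preceq[x]_\zeta$. By (L1) these two leaves coincide, and $x=p(\zeta)$ by Lemma~\ref{lem:foot}.

Conversely, $p(\zeta)$ belongs to both $p$ and $\pi_{\zeta\xi}p$. In case (ii) these leaves are $\sim$-related, so $p(\zeta)\in\Rec$.

\emph{Step 2: injectivity.} Suppose $p(\zeta)=p(\zeta')=x$ with $\zeta\ne\zeta'$. Apply Lemma~\ref{lem:foot} to the leaf $[x]_{\zeta'}=\pi_{\zeta'\xi}p$ and the flag $\zeta$:
\[
\pi_{\zeta\zeta'}\pi_{\zeta'\xi}\,p\ \preceq\ [x]_\zeta=\pi_{\zeta\xi}\,p .
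\]
The right side is related to $p$, hence so is the left side. The left side is an even image of $p$. Therefore $p\approx p$, a contradiction.

\emph{Step 3: properness.} Suppose $\zeta_n\to\xi$ in $\Lambda\setminus\{\xi\}$ and $p(\zeta_n)\to x\in p$. Extract a limit $q$ of the leaves $\pi_{\zeta_n\xi}p$. It is a leaf at $\xi$, and $p\approx q$ by closedness. By (L2), $p=[x]_\xi\preceq q$. Again $p\approx p$, a contradiction.

\emph{Step 4: spheres.} If $\varphi$ is onto, it is a homeomorphism onto $\R^{d(\tau)}$, and $\Lambda$ is the one-point compactification of this space. If $\Lambda\cong S^m$, then $m\ge1$, and invariance of domain gives $m\le d(\tau)$. When $m=d(\tau)$, the image of $\varphi$ is open as well as closed, so it is all of $p$.
\end{proof}

\subsection{The criterion}
Say that $\Lambda$ \emph{fills} the position $\tau$ if it is homeomorphic to a sphere of dimension $\min\{d(\tau),d(w_0\tau)\}$.

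\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be non-elementary and $\Theta$-transverse.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $\Gamma$ has a largest domain on $X$, then $\Lambda$ fills every position that is incomparable with its opposite.
\item If $\Gamma$ is saturated on $X$, it has a largest domain if and only if $\Lambda$ fills every defective position. If moreover $\T$ is fat, this domain is $X\setminus\T(\Lambda)$.
\item If $\Gamma$ is saturated on $X$, there is no defective position if and only if $\T$ is fat and $\Lambda$ contains a recurrence seed.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\tau$ be incomparable with $w_0\tau$, and take $p\sim q$ of positions $\tau$ and $w_0\tau$. Since $p\times q\subseteq\D_\Gamma$, one of the two leaves lies in $\Rec$. By Lemma~\ref{lem:embed}, $\Lambda$ is a sphere whose dimension equals one of $d(\tau),d(w_0\tau)$ and exceeds neither.

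(b) We first note that a leaf $p\in\mathcal Y$ of position $\tau$ is exceptional in each of two cases:
\begin{itemize}[nosep]
\item $\tau$ is incomparable with $w_0\tau$;
\item $\tau\in\T$ and $p\not\sim p$.
\end{itemize}
If $\tau\ne w_0\tau$, this follows from the position inequality. If $\tau=w_0\tau$, it follows from Lemma~\ref{lem:even}(b), applied to $ep$ and $e^{-1}$. So each defective position contains an exceptional leaf. Conversely, if $p$ is exceptional, so is $ep$, and one of $\pos p$ and $w_0\pos p$ is defective.

Suppose a largest domain exists and $\tau$ is defective. Take an exceptional $p$ of position $\tau$ and an odd $e$. Saturation gives $p\sim ep$, so one of these exceptional leaves lies in $\Rec$. As in (a), $\Lambda$ fills $\tau$.

Suppose now that $\Lambda$ fills every defective position. We claim that
\begin{equation}\label{eq:half}
p\subseteq\Rec\quad\text{or}\quad ep\subseteq\Rec\qquad\text{for all }p\in\mathcal Y\text{ and all odd }e.
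\end{equation}
If $p$ is exceptional, this is Lemma~\ref{lem:embed}, applied to whichever of $p$ and $ep$ has smaller dimension. Otherwise $p\sim p$ or, by Lemma~\ref{lem:even}(a), $ep\sim ep$.

Let $(x,y)\in\D_\Gamma$ with $x\notin\Rec$. Choose leaves $p\ni x$ and $q\ni y$ with $p\sim q$, and take $p_m,e_m,q'$ from Lemma~\ref{lem:approx}. Since $\Rec$ is closed, (L2) shows that $p_m\not\subseteq\Rec$ for large $m$. Then $e_mp_m\subseteq\Rec$ by \eqref{eq:half}. Hence $q'\subseteq\Rec$ by (L2), and $y\in\overline{q'}\subseteq\Rec$. So a largest domain exists.

Finally, let $p\in\mathcal Y$ have position $\tau\in\T$. Either $p\sim p$, or $p$ is exceptional and $\Lambda$ is a sphere of dimension $d(\tau)$, because $d(\tau)\le d(w_0\tau)$. In both cases $p\subseteq\Rec$. If $\T$ is fat, \eqref{eq:wall} identifies the domain.

(c) By definition, there is no defective position exactly when $\T$ is fat and all limit flags are seeds. A product $\pi_{\zeta\omega}\pi_{\omega\xi}$ maps the leaves at $\xi$ onto the leaves at $\zeta$ and preserves positions. By Lemma~\ref{lem:even}(a), if one limit flag is a seed then all are.
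\end{proof}

Theorem~\ref{thmA} follows from Theorem~\ref{thm:criterion} and Propositions~\ref{prop:bounded} and~\ref{prop:full}.

\begin{example}\label{ex:unsat}
Part (b) fails without saturation. Take a non-elementary free Borel--Anosov subgroup of $\PSL(4,\R)$ acting on $\R\PP^3$, and view it as $\Theta$-transverse for $\Theta=\{\alpha_1,\alpha_3\}$. It has a largest domain by \cite[Theorem~7.7]{CLSS}, and $\Lambda$ is a Cantor set. A datum coalescing at a $\Theta$-flag also coalesces at the full limit flag $(\xi^1,\xi^2,\xi^3)$ above it. By \eqref{eq:pos}, it relates no point of $\PP(\xi^3)\setminus\PP(\xi^2)$ to itself. So the middle position of $\mathcal C_\Theta$ is defective.
\end{example}

\subsection{Regular groups}
For $\Theta=\Delta$ the leaves are the Schubert cells. Every pair of limit flags comes from a datum, so by the converse of \eqref{eq:pos} no position of $\T$ is defective.

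\begin{corollary}\label{cor:regular}
A non-elementary regular transverse group has a largest domain on $G/Q$ if and only if $\Lambda$ fills every position that is incomparable with its opposite.
\end{corollary}

This explains the diagonal lattice acting on $(\C\PP^1)^3$ in \cite[Proposition~7.11]{CLSS}. Its limit set is $S^2$, and each incomparable pair of cells has dimensions $2$ and $4$. In many simple groups, cohomology rules such spheres out.

\begin{proof}[Proof of Theorem~\ref{thmB}\textup{(b)}]
Fatness is sufficient by Corollary~\ref{cor:regular}, and it always holds in rank one. Suppose that the rank is at least two, that a largest domain exists, and that $\tau$ is incomparable with $w_0\tau$. After exchanging $\tau$ and $w_0\tau$, we have $\Lambda\cong S^m$ with $m=d(\tau)$. Fix $\xi\in\Lambda$ and let $p$ be its leaf of position $\tau$. By Lemma~\ref{lem:embed}, $\varphi:\Lambda\setminus\{\xi\}\to p$ is a homeomorphism.

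Use rational coefficients and put $\epsilon=2$ if $G$ is complex. Use $\Z/2$ coefficients and put $\epsilon=1$ if $G=\PSL(n,\R)$. In both cases $H^*(G/B)$ is generated in degree $\epsilon$ \cite{Borel53}. Fix $x\in p$ and consider the Schubert variety
\[
S=\{\zeta\in G/B:\pos(\zeta,x)\le w_0\tau\}.
\]
It does not contain $\xi$. By Lemma~\ref{lem:foot}, its intersection with the open cell opposite to $\xi$ is the fibre over $x$ of the submersion $\zeta\mapsto p(\zeta)$. So $S$ has codimension $m$ and meets $\Lambda$ in one point.

The fundamental class of $S$ \cite{BH} is dual to a class in $H^m(G/B,G/B\setminus S)$. On the open cell this class is the pullback of a generator of $H^m(p,p\setminus\{x\})$. Since $\varphi$ is a homeomorphism, it restricts to a generator of $H^m(\Lambda,\Lambda\setminus S)\cong H^m(\Lambda)$. Thus $H^m(G/B)\to H^m(\Lambda)$ is nonzero. As $\Lambda$ is a sphere, this forces $m=\epsilon$, so $\tau$ is represented by a simple reflection $s$.

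The group $W$ is irreducible of rank at least two, so each proper standard parabolic subgroup omits at least two reflections. The element $w_0s$, whose length is one less than that of $w_0$, lies in no such subgroup. Hence $s$ occurs in its reduced words and $s\le w_0s$. This contradicts the choice of $\tau$.
\end{proof}

Fatness is also necessary, with no transversality assumption on $\Lambda$, if the limit set leaves room for one more flag.

\begin{proposition}\label{prop:room}
Let $\Gamma$ be $\Theta$-convergent, and suppose some flag $\omega$ is transverse to every limit flag. Then each leaf of $\mathcal Y$ with position outside $\T$ contains a non-recurrent point. If a largest domain exists, $\T$ is fat.
\end{proposition}
\begin{proof}
Let $p\in\mathcal Y$ have position $\tau$ and put $x=p(\omega)$. The leaf $[x]_\omega$ has position $w_0\tau$, so Lemma~\ref{lem:foot} gives $\pos(\zeta,x)\ge\tau$ for all $\zeta\in\Lambda$. If $x$ is recurrent, \eqref{eq:pos} yields $\tau\le w_0\tau$. If $\tau$ is incomparable with $w_0\tau$, the related leaves of Lemma~\ref{lem:rel} therefore contain two related non-recurrent points.
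\end{proof}

\section{Regular groups with full fibres}\label{sec:construction}

In this section $G$ is simple and noncompact. We construct regular groups whose dynamics is governed by a coarser type $\Theta$, and then choose $\Theta$ so that its canonical thickening is fat.

\subsection{A type that is always fat}
\begin{lemma}\label{lem:highest}
Let $\lambda$ be the highest restricted root and $\Theta=\{\alpha\in\Delta:\langle\lambda,\alpha\rangle\ne0\}$. Then $\Theta$ is self-opposed, and $\T\subseteq\mathcal C_\Theta$ is fat for every $X=G/Q$.
\end{lemma}
\begin{proof}
We have $w_0\lambda=-\lambda$, which gives the first claim. The Weyl group $W_\Theta$ of $L_\Theta$ is the stabiliser of $\lambda$, so $w_0\in W_\Theta s_\lambda$. If $w$ represents $\tau$, then $s_\lambda w$ represents $w_0\tau$. Two elements that differ by a reflection are comparable in the Bruhat order, and the projection $W\to\mathcal C_\Theta$ preserves the order.
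\end{proof}

In type $A$ this is the type of point--hyperplane flags, used by Guichard--Wienhard~\cite{GW} to construct domains.

\subsection{Sparse groups}
Give $G/B$ a $K$-invariant Riemannian metric. Let $E(\zeta)$ be the set of full flags not transverse to $\zeta$. For $g=k\exp(\mu)k'$ put
\[
t(g)=\max_{\alpha\in\Delta}e^{-\alpha(\mu)},\qquad g^+=kB,\qquad g^-=k'^{-1}w_0B .
\]
In the exponential chart of the open cell at $B$, the element $\exp\mu$ acts linearly with norm $t(g)$. The chart is bi-Lipschitz on compact sets, which gives two estimates.
\begin{enumerate}[label=(E\arabic*),nosep]
\item On the flags at distance at least $\delta$ from $E(g^-)$, the map $g$ is $C_\delta t(g)$-Lipschitz and takes values within $C_\delta t(g)$ of $g^+$.
\item For each ball $O\subset G/B$ there is $c>0$ with $\diam(gO)\ge c\,t(g)$ for all $g\in G$.
\end{enumerate}
For (E2), note that $k'O$ contains a chart ball of definite radius inside a fixed compact part of the chart, uniformly in $k'\in K$.

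\begin{definition}
A subgroup $\Gamma'<G$ is \emph{sparse} if:
\begin{enumerate}[label=(\roman*),nosep]
\item $\sum_{\gamma\in\Gamma'}t(\gamma)<\infty$, so that $\Gamma'$ is discrete and regular;
\item its limit set $\Lambda'\subset G/B$ has zero one-dimensional Hausdorff measure;
\item some full flag $v$ is transverse to $\gamma v$ for all $\gamma\in\Gamma'\setminus\{1\}$.
\end{enumerate}
\end{definition}

The trivial group is sparse. Fix $Z$ in the interior of $\mathfrak a^+$. The next lemma is a variant of the inductive step of~\cite{DH}. What we need beyond that step is the bound on the new elements.

\begin{lemma}\label{lem:adjoin}
Let $\Gamma'$ be sparse and $\varepsilon>0$. For almost every $h\in G$ and all sufficiently large $N$, the element $g=h\exp(NZ)h^{-1}$ generates with $\Gamma'$ a sparse group $\Gamma''=\Gamma'*\langle g\rangle$, and
\[
\sum_{\gamma\in\Gamma''\setminus\Gamma'}t(\gamma)<\varepsilon .
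\]
\end{lemma}
\begin{proof}
\emph{Step 1: generic flags.} If $\zeta'$ is within $\delta$ of $\zeta$, then $E(\zeta')$ lies in the $C\delta$-neighbourhood of $E(\zeta)$. This neighbourhood has volume at most $C'\delta$, since $E(\zeta)$ is a proper algebraic subset. By (ii), almost every full flag is therefore transverse to all of $\Lambda'$.

It follows that almost every triple $(x^+,x^-,v)$ of full flags has two properties. Its members are transverse to $\Lambda'$. For members $x,x'$ and $\gamma\in\Gamma'$, the flag $\gamma x$ is transverse to $x'$ unless $\gamma=1$ and $x=x'$. Indeed, each of the latter countably many conditions fails on a proper algebraic subset; when $x=x'$, properness is (iii). For almost every $h$, the flags $x^+=hB$ and $x^-=hw_0B$ extend to such a triple.

\emph{Step 2: ping-pong.} Choose closed balls $U^+,U^-,O$ around $x^+,x^-,v$ that are transverse to $\Lambda'$, and put $U=U^+\cup U^-$. By (E1), each $\gamma\in\Gamma'$ is $Ct(\gamma)$-Lipschitz on $U\cup O$, for one constant $C$, and the translates of $U\cup O$ accumulate only on $\Lambda'$. So only finitely many translates can violate transversality. After shrinking the balls, the compact set
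\[
T=\overline{\Gamma'O\cup(\Gamma'\setminus\{1\})U}
\]
is transverse to $U$, and $\Gamma'U$ is transverse to $v$.

For large $N$ and all $j\ne0$, (E1) shows that $g^j$ maps $T$ into $U$ with a Lipschitz constant $\kappa_j$. The sum $\kappa=\sum_{j\ne0}\kappa_j$ tends to $0$ as $N\to\infty$. Put $s=C\sum_{\Gamma'}t(\gamma)$ and assume $s\kappa\le1/2$. Consider the words
\[
\gamma=\gamma_0g^{j_1}\gamma_1\cdots g^{j_l}\gamma_l,\qquad l\ge1,\quad j_i\ne0,\quad\gamma_i\in\Gamma',\quad\gamma_1,\dots,\gamma_{l-1}\ne1 .
\]
Each maps $O$ into $\gamma_0U$. Hence $\Gamma''$ is a free product and satisfies (iii). The Lipschitz constants of these words on $O$ have sum at most
\[
\sum_{l\ge1}s(s\kappa)^l\le2s^2\kappa .
\]
By (E2) this gives the stated bound for large $N$, and with it (i).

\emph{Step 3: the limit set.} The diameters of the sets $\gamma O$, $\gamma\in\Gamma''$, tend to zero. So each point of the limit set $\Lambda''$ is the limit of $\gamma^{(n)}v$ for distinct $\gamma^{(n)}\in\Gamma''$. Fix $l\ge1$. After extraction there are two possibilities.
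\begin{itemize}[nosep]
\item The words $\gamma^{(n)}$ have a common initial segment $w=\gamma_0g^{j_1}\cdots\gamma_{l-1}g^{j_l}$. The limit then lies in $wT$.
\item One of the first $2l$ syllables leaves every finite set, and those before it are constant. The limit then lies in $\Sigma=\Gamma''(\Lambda'\cup\{x^+,x^-\})$.
\end{itemize}
The set $\Sigma$ is a countable union of sets of zero length. For every $l$, the sets $wT$ cover $\Lambda''\setminus\Sigma$, and their diameters have sum at most $(s\kappa)^l\diam T$. This proves (ii).
\end{proof}

\subsection{The construction}
\begin{theorem}\label{thm:construction}
Let $\Theta\subseteq\Delta$ be nonempty and self-opposed. There is a free, discrete, regular, Zariski dense subgroup $\Gamma<G$ that has full fibres over its limit set $\Lambda\subset G/P_\Theta$, and such that some flag is transverse to all of $\Lambda$. On $X=G/Q$ with $Q\ne G$, it has a largest domain if and only if $\T\subseteq\mathcal C_\Theta$ is fat. That domain is $X\setminus\T(\Lambda)$, and it is nonempty.
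\end{theorem}
\begin{proof}
Fix a flag $\xi_0$. Choose flags $\zeta_0,\zeta_1,\ldots$ tending to $\xi_0$, transverse to $\xi_0$ and to one another. Inductively choose closed balls $D_j$ around $\zeta_j$, with radii tending to zero, such that $D_j$ is transverse to $D_0,\dots,D_{j-1}$ and to the compact set $\{\xi_0\}\cup\{\zeta_i:i>j\}$. Then $D_j$ is transverse to the compact set
\[
D_j'=\{\xi_0\}\cup\bigcup_{i\ne j}D_i .
\]
Let $F_0\subset G/B$ be the fibre over $\xi_0$. Take a sequence $(f_m)$ accumulating at every point of $F_0$, with $f_m\in F_0$, and elements $u_m\to1$ with $u_m\xi_0=\zeta_{2m-1}$. Let $A_m$ be an open ball around $u_mf_m$, of radius at most $1/m$, lying over the interior of $D_{2m-1}$.

Start with the trivial group. At stage $m\ge1$, apply Lemma~\ref{lem:adjoin} with $\varepsilon=2^{-m}$ to adjoin $g_m=h_m\exp(N_mZ)h_m^{-1}$. We choose $h_m$ so that
\[
h_mB\in A_m,\qquad h_mo^-\in\operatorname{int}D_{2m}.
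\]
These conditions define a nonempty open subset of $G$. As long as the vectors $\Ad(h_i)Z$, $i<m$, do not span the Lie algebra of $G$, we also choose $\Ad(h_m)Z$ outside their span. Since $G$ is simple, this excludes only a proper analytic subset. Finally we take $N_m$ so large that
\[
g_m^{j}D'_{2m}\subseteq D_{2m-1},\qquad g_m^{-j}D'_{2m-1}\subseteq D_{2m}\qquad(j\ge1).
\]

Let $\Gamma$ be the free group generated by all the $g_m$. Since $\sum_\Gamma t(\gamma)<\infty$, it is discrete and regular. Its Zariski closure contains the one-parameter groups $\exp(\R\Ad(h_m)Z)$, so it is Zariski dense. The set $\Lambda_\Delta$ contains every $h_mB$, hence contains $F_0$. Thus $\Gamma$ has full fibres.

By ping-pong, $\gamma D_0\subseteq D_0'$ for all $\gamma\ne1$. The ball $D_0$ contains flags transverse to any given repelling flag, so $\Lambda\subseteq D'_0$. Hence $\zeta_0$ is transverse to $\Lambda$.

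If a largest domain exists, $\T$ is fat by Proposition~\ref{prop:room}. If $\T$ is fat, Proposition~\ref{prop:full} and \eqref{eq:wall} show that $X\setminus\T(\Lambda)$ is the largest domain. Since $G$ is simple and $Q\ne G$, there is more than one position \cite[Lemma~4.2]{CLSS}. The top position is therefore not in $\T$, and Proposition~\ref{prop:room} supplies a non-recurrent point.
\end{proof}

With $\Theta$ as in Lemma~\ref{lem:highest}, this proves Theorem~\ref{thmB}(a).

\section{Compact twists of Kleinian groups}\label{sec:twists}

The singular values of $\gamma\otimes\vartheta(\gamma)$ are those of $\gamma$, repeated. So $\Gamma_\vartheta$ is transverse for the middle root, and the other simple roots vanish on its Cartan projection. Its limit set consists of the spaces $E_z=z\otimes V$, $z\in\Lambda_0$, where $V$ is the space of $\vartheta$. Theorem~\ref{thmA} applies for every $\Lambda_0$, and it remains to find the defective positions.

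\subsection{Grassmannians}
Let $V=\C^r$. For integers $a\ge b$, the incidence condition of \cite{CLSS} is
\[
(\mathrm R_{a,b})\qquad\forall M\in\Gr(a,V),\ P\in\Gr(b,V)\quad\exists h\in H:\quad hP+h^{-1}P\subseteq M .
\]

\begin{proposition}\label{prop:R}
Let $b\ge1$, $a\in\{b,b+1\}$ and $a+b\le r$. A closed subgroup $H\le U(r)$ satisfies $(\mathrm R_{a,b})$ if and only if one of the following holds:
\begin{itemize}[nosep]
\item $PH=\PU(r)$;
\item $b=1$, $r$ is even, and $PH$ contains a conjugate of $\mathrm{PSp}(r/2)$;
\item $(a,b,r)=(2,1,3)$ and $PH$ contains a conjugate of $\SO(3)$.
\end{itemize}
\end{proposition}
\begin{proof}
These groups satisfy the condition by \cite[Lemmas~8.4 and~8.14]{CLSS}. For the converse we use only that every $b$-plane can be moved by $H$ into every $a$-plane.

\emph{Step 1: complex orbits are large.} The identity component $H^0$ has an orbit in $\PP(V)$ that is a complex submanifold, for example the orbit of a highest weight line. Let $\mathcal O_0$ be any such orbit and $c$ its complex codimension. The set $\mathcal O=H\mathcal O_0$ is a finite disjoint union of compact complex submanifolds of codimension $c$.

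Fix $x\in\mathcal O$, and let $T\subseteq V$ be the affine tangent space at $x$, of dimension $r-c$. Choose a $b$-plane $P\supseteq x$ with $\dim(P\cap T)=\min(b,r-c)$. By Bertini's theorem, there is an $a$-plane $M$ such that $\PP(M)$ is transverse to $\mathcal O$. Take $h\in H$ with $hP\subseteq M$. Transversality at $hx$ gives
\[
a-c=\dim(M\cap hT)\ge\min(b,r-c).
\]
Since $a<r$, we conclude that $c\le a-b\le1$.

\emph{Step 2: $c=0$.} Now $H^0$ is transitive on $\PP(V)$. By Onishchik's theorem \cite[Theorem~6(b)]{Onishchik}, $PH^0$ is $\PU(r)$ or a conjugate of $\mathrm{PSp}(r/2)$. In the second case $H$ preserves a complex symplectic form up to scalars. We have $a\le r/2$, so $M$ can be taken isotropic. Then every $b$-plane is isotropic, which forces $b=1$.

\emph{Step 3: $c=1$.} Here $a=b+1$, $r\ge2b+1\ge3$, and $\mathcal O_0$ is a smooth hypersurface. The partial derivatives of its equation form a regular sequence. In degree at least three they have no linear syzygy, so every linear vector field tangent to the cone is scalar. This contradicts homogeneity. In degree one, $H^0$ would fix the orthogonal point, a complex orbit of codimension $r-1\ge2$, against Step~1. So $\mathcal O_0$ is a quadric.

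The compact group $PH^0$ is therefore conjugate in $\mathrm{PGL}(V)$ into the real projective orthogonal group. The $H$-orbit of a real $b$-plane then has real dimension at most $b(r-b)$. Every $a$-plane contains a member of this orbit, and each member lies in a family of $a$-planes of real dimension $2(r-a)$. Hence
\[
b(r-b)+2(r-a)\ge2a(r-a),\qquad\text{that is,}\qquad r\le b+2 .
\]
Thus $b=1$ and $r=3$. Being transitive on a conic, $PH^0$ is conjugate to $\SO(3)$. The conjugacy can be taken unitary, since the representation is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}\textup{(a)}]
Passing to annihilators exchanges $k$ with $2r-k$ and $\vartheta$ with its dual \cite[proof of Theorem~8.6]{CLSS}. This preserves the list, so we assume $k=\ell\le r$. Put $a=\lceil k/2\rceil$ and $b=\lfloor k/2\rfloor$.

The positions are $\tau_j=\{S:\dim(S\cap E_z)=j\}$, with $w_0\tau_j=\tau_{k-j}$. The set $\T=\{\tau_j:j\ge a\}$ is fat. A leaf of position $\tau_j$ is specified by the $j$-plane $M\subseteq V$ corresponding to $S\cap E_z$ and the $(k-j)$-plane $P\subseteq V$ corresponding to the image of $S$ modulo $E_z$. It is an affine space over $\operatorname{Hom}(P,V/M)$, so
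\[
d(\tau_j)=2(k-j)(r-j).
\]
By \cite[Lemma~5.4 and Proposition~8.2]{CLSS}, which allow $\Lambda_0=\PP^1$, this leaf is related to itself exactly when $hP+h^{-1}P\subseteq M$ for some $h\in H$. So for $j\ge a$, the position $\tau_j$ is defective exactly when $(\mathrm R_{j,k-j})$ fails.

Shrinking $M$ and enlarging $P$ shows that $(\mathrm R_{a,b})$ implies all these conditions. If $(\mathrm R_{a,b})$ holds, a largest domain therefore exists. It always holds when $b=0$, and Proposition~\ref{prop:R} gives the remaining groups in the first three items.

If $(\mathrm R_{a,b})$ fails, a largest domain requires $\Lambda_0\subseteq\PP^1$ to be a sphere of dimension $2b(r-a)$. This means that $\Lambda_0=\PP^1$ and $b=r-a=1$, so $k=r\in\{2,3\}$. In these two cases the only other position of $\T$ is $\tau_k$, which is never defective. So a largest domain does exist.
\end{proof}

\subsection{Lagrangian Grassmannians}
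Let $\beta$ be the standard symmetric bilinear form on $\C^n$, and put $m=\lfloor n/2\rfloor$. With $P$ the $\beta$-orthogonal of their plane, the condition of \cite[Theorem~8.21]{CLSS} reads
\[
(\mathrm L)\qquad\forall P\in\Gr(m,\C^n)\quad\exists h\in H:\quad\beta(hP,P)=0 .
\]

\begin{proposition}\label{prop:L}
A closed subgroup $H\le O(n)$, $n\ge2$, satisfies $(\mathrm L)$ if and only if it appears in one of the first three items of Theorem~\ref{thmC}\textup{(b)}.
\end{proposition}
\begin{proof}
By \cite[Lemma~8.19]{CLSS}, $\SO(n)$ satisfies $(\mathrm L)$, and every $m$-plane has the form
\[
P=\langle e_j+\mathrm it_jf_j:1\le j\le m\rangle,\qquad0\le t_j\le1,
\]
for a real orthonormal family $e_1,f_1,\dots,e_m,f_m$.

\emph{The case $n=2m$.} Here $P^{\perp\beta}=\langle f_j-\mathrm it_je_j\rangle$, and $(\mathrm L)$ asks for $hP=P^{\perp\beta}$. Suppose the $t_j$ are distinct and lie in $(0,1)$. The real part of the Hermitian projection onto $P$ has simple spectrum, with eigenvalues $1/(1+t_j^2)$ on $e_j$ and $t_j^2/(1+t_j^2)$ on $f_j$. For $P^{\perp\beta}$ the roles of $e_j$ and $f_j$ are exchanged. Thus $hP=P^{\perp\beta}$ forces
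\[
he_j=\epsilon_jf_j,\qquad hf_j=-\epsilon_je_j,\qquad\epsilon_j=\pm1 .
\]
Conversely, such an $h$ works for all values of the $t_j$. So $(\mathrm L)$ holds if and only if, for every orthogonal splitting of $\R^n$ into planes, $H$ contains a complex structure preserving these planes.

For $m=1$ this says that $H$ contains the rotation by $\pi/2$. Let $m\ge2$, and let $J_1,\dots,J_{2^m}$ be the orthogonal complex structures preserving one fixed splitting. If $(\mathrm L)$ holds, the closed sets $\{g:gJ_ig^{-1}\in H\}$ cover $\SO(n)$, so one of them has interior. Hence $H$ contains a neighbourhood of some complex structure $J$ in its conjugacy class. Differentiating, the Lie algebra of $H$ contains
\[
\mathfrak p=\{Y\in\mathfrak{so}(n):YJ=-JY\}\ne0 .
\]
It therefore contains the ideal $\mathfrak p+[\mathfrak p,\mathfrak p]$ of $\mathfrak{so}(n)$. For $m\ge3$ this gives $H\supseteq\SO(n)$. For $m=2$ it gives one of the two normal subgroups $\mathrm{SU}(2)$. Each of them contains all the orthogonal complex structures of one orientation, and every splitting is preserved by complex structures of both orientations. So both satisfy $(\mathrm L)$.

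\emph{The case $n=3$.} No element of $O(3)$ is skew, so each $h$ satisfies $\beta(hP,P)=0$ only on a conic of lines $P$. These conics cover $\C\PP^2$ only if $\dim H\ge2$, and then $H\supseteq\SO(3)$.

\emph{The case $n=2m+1\ge5$.} Let $v$ be a real unit vector and $\Pi\subset v^\perp$ a real $2$-plane. Take an orthonormal basis $e_j,f_j$, $j<m$, of $(\R v\oplus\Pi)^\perp$, and put $P=\langle v,\,e_j+\mathrm if_j\rangle$. The real vectors of $P^{\perp\beta}$ are those of $\Pi$. So $(\mathrm L)$ implies that the orbit $Hv$ meets every $2$-plane of $v^\perp$. Counting dimensions gives
\[
\dim(Hv\cap v^\perp)\ge n-3 .
\]
If $H^0$ were reducible, some $v$ would lie in an invariant subspace of dimension at most $m$. Then $\dim Hv\le m-1<n-3$, which is impossible. So $H^0$ is irreducible, no component of $Hv$ lies in $v^\perp$, and $\dim Hv\ge n-2$ for every $v$.

If $H^0$ were not transitive on $S^{2m}$, all its orbits would be hypersurfaces. Their tangent spaces would form a hyperplane field, which an even-dimensional sphere does not carry. So $H^0$ is transitive. By \cite{MS,Borel49}, it is $\SO(n)$, or $G_2$ with $n=7$.

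In the latter case $H$ preserves the associative $3$-form up to sign. Let $P$ be the complexification of an associative $3$-plane. Then $(\mathrm L)$ would place an associative $3$-plane inside a coassociative $4$-plane, on which this form vanishes~\cite{HL}. This excludes $G_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}\textup{(b)}]
The positions are $\tau_j=\{S:\dim(S\cap E_z)=j\}$, and $\T=\{\tau_j:j\ge n-m\}$ is fat. A leaf of position $\tau_j$ is the open cell of a complex Lagrangian Grassmannian of rank $n-j$, so
\[
d(\tau_j)=(n-j)(n-j+1).
\]
By \cite[Proposition~8.18]{CLSS}, a position $\tau_j\in\T$ is defective exactly when some $(n-j)$-plane $P$ admits no $h\in H$ with $\beta(hP,P)=0$. If $(\mathrm L)$ holds, no position is defective. Otherwise $\tau_{n-m}$ is defective, and a largest domain requires $\Lambda_0$ to be a sphere of dimension $m(m+1)$. This means $\Lambda_0=\PP^1$ and $m=1$. The only other position of $\T$ is then $\tau_n$, which is never defective. Theorem~\ref{thmA} and Proposition~\ref{prop:L} complete the proof.
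\end{proof}

In every case of Theorem~\ref{thmC}, the largest domain is the complement of the canonical wall, by Theorem~\ref{thm:criterion}(b). For $\Lambda_0=\PP^1$ it can be empty, as it is on $\Gr(2,\C^4)$. On $\Gr(3,\C^6)$ it is the nonempty set of $3$-planes that meet each $E_z$ in at most a line.

\subsection{Further questions}
Three points are not settled here. For unsaturated transverse groups we obtain only the necessary condition of Theorem~\ref{thm:criterion}(a), and Example~\ref{ex:unsat} shows that an exact criterion must take another form. The group of Theorem~\ref{thmB}(a) is infinitely generated, and we do not know whether a finitely generated regular Zariski dense counterexample to fatness exists in a simple group. Finally, for the real simple groups not covered by Theorem~\ref{thmB}(b), Corollary~\ref{cor:regular} reduces the transverse case to the existence of spherical limit sets of specified dimensions. Transverse spheres of large dimension exist in some full flag manifolds~\cite{ER}, and we do not know which of them are limit sets.

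\end{document}
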